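\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\quat}{\mathbb{H}}
\newcommand{\oct}{\mathbb{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Heis}{\mathfrak{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\End}{{\rm End}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Nm}{{\rm Nm}}
\newcommand{\Pf}{\noindent{\em Proof}. }
\newcommand{\EPf}{\hfill$\Box$\medskip}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{dfn}{Definition}
\newtheorem{question}{Question}

\title{Almost-flat manifolds and cusps of complex, quaternionic and octonionic hyperbolic manifolds}
\author{Claude}
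\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Paupert and Sell determined the commensurability classes of arithmetic complex hyperbolic surfaces in which a given Nil 3-manifold is a cusp cross-section. We solve this problem in every dimension. The imaginary quadratic field is governed by a local-global principle, and the determinant of the Hermitian form by the real characters of odd degree in the holonomy representation. The number of classes is always zero, one or infinite. In the quaternionic and octonionic cases, we show that every almost-flat manifold with the correct model occurs in exactly one commensurability class. We also show that the abelian variety at a cusp of any finite-volume complex hyperbolic manifold, arithmetic or not, has complex multiplication.
\end{abstract}

\section{Introduction}

Each end of a complete, finite-volume, negatively curved locally symmetric manifold is a product $N\times\R^+$, where the compact manifold $N$ is called a \emph{cusp cross-section}. For real hyperbolic manifolds $N$ is flat. For quotients of ${\rm H}^n_\K$ with $\K=\C,\quat$ or $\oct$, it is almost flat and modelled on the Heisenberg group over $\K$. Throughout, $n\geqslant 2$, and $n=2$ if $\K=\oct$.

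Farrell and Zdravkovska \cite{FZ} conjectured that every flat manifold is the cross-section of a one-cusped hyperbolic manifold. Long and Reid disproved this \cite{LR1}, but every flat manifold does occur if further cusps are allowed \cite{LR2,M2}. The arithmetic commensurability classes in which it occurs were studied by Sell \cite{Se}, McCoy--Sell \cite{MS} and Grimbert--McCoy--Sell \cite{GMS}. Paupert and Sell \cite{PS} raised the corresponding problem for the other rank one geometries.

\begin{question}\label{Q}
Which almost-flat manifolds are cusp cross-sections of finite-volume quotients of ${\rm H}^n_\C$, ${\rm H}^n_\quat$ or ${\rm H}^2_\oct$, and in which quotients does a given one appear?
\end{question}

McReynolds \cite{M1,M2} reduced occurrence in an arithmetic manifold to the existence of an embedding of $\pi_1(N)$ in an arithmetic lattice. He showed that every Nil 3-manifold occurs in a quotient of ${\rm H}^2_\C$, and that for $n\geqslant3$ some manifolds occur in no arithmetic quotient of ${\rm H}^n_\C$. For ${\rm H}^2_\C$, Paupert and Sell proved that four of the seven families of Nil 3-manifolds occur in every arithmetic commensurability class, and that each of the other three occurs in just one. We know of no such classification in higher dimensions.

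In this paper we answer Question~\ref{Q}, up to commensurability, for all arithmetic lattices. We say that $N$ \emph{occurs} in a commensurability class if it is diffeomorphic to a cusp cross-section of ${\rm H}^n_\K/\Gamma$ for some torsion-free $\Gamma<{\rm Isom}({\rm H}^n_\K)$ in the class. As in \cite{PS}, antiholomorphic isometries are allowed.

First let $\K=\C$. The cusped arithmetic classes $\mathcal C(d,\delta)$ are labelled by a field $E_d=\Q(\sqrt{-d})$, with $d\geqslant1$ squarefree, and, when $n$ is odd, by a determinant $\delta\in\Q_{>0}/\Nm(E_d^\times)$. The group $\pi_1(N)$ determines a rational symplectic space $(V,\omega)$ of dimension $2n-2$. The finite holonomy group $F$ acts on $V$ and multiplies $\omega$ by a character $\eps:F\to\{\pm1\}$, which is trivial exactly when the cusp group is holomorphic. Let $D(N)$ be the set of $d$ such that $N$ occurs in some class with field $E_d$. In Section~\ref{fields} we attach to these data flag varieties $Y_d$ and $Y$, which parametrize invariant Lagrangian subspaces.

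\begin{restatable}{thm}{thmfields}\label{T1}
Let $N$ be modelled on the Heisenberg group of ${\rm H}^n_\C$.
\begin{enumerate}
\item[(a)] We have $d\in D(N)$ if and only if $Y_d$ is defined over $\Q$ and has a point over every $\Q_p$.
\item[(b)] Suppose that $\eps$ is trivial, and let $k_N$ be the field of definition of $Y$. Then $d\in D(N)$ if and only if $k_N\subset E_d$ and $Y$ has a point over every completion of $E_d$. If $k_N\neq\Q$, then $D(N)$ has at most one element. If $k_N=\Q$, then $D(N)$ is defined by conditions on the class of $d$ in $\Q_p^\times/\Q_p^{\times2}$ for finitely many $p$, so it is empty or has positive density.
\item[(c)] If $V$ has a rational $F$-invariant Lagrangian subspace, then $D(N)$ contains every $d$. The converse holds when $\eps$ is trivial.
\end{enumerate}
\end{restatable}

For $n=2$ this recovers the classification in \cite{PS}. For trivial $\eps$ and a class of holonomy groups including all abelian ones, Proposition~\ref{explicit} expresses the conditions in terms of explicit quaternion algebras. In contrast with the flat case \cite{MS}, the holonomy representation alone does not determine the answer.

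Secondly, we determine the possible values of $\delta$. Below, $(\cdot,\cdot)_p$ is the Hilbert symbol and $\Q_p(\phi)$ is the field generated over $\Q_p$ by the values of a character $\phi$.

\begin{restatable}{thm}{thmdet}\label{T2}
Let $n$ be odd and suppose that $N$ occurs in $\mathcal C(d,\delta_0)$. Let $\Phi$ be the set of real-valued irreducible characters of $F$ of odd degree that appear in $V\otimes\C$. Then $N$ occurs in $\mathcal C(d,\delta)$ if and only if $(\delta,-d)_p=(\delta_0,-d)_p$ for every prime $p$ such that $-d$ is a square in $\Q_p(\phi)$ for all $\phi\in\Phi$. Thus $N$ occurs in one class with field $E_d$ if $\Phi$ is empty, in infinitely many otherwise, and in all of them if $b_1(N)>0$.
\end{restatable}

\begin{restatable}{thm}{thmcount}\label{T3}
Let $N$ be modelled on the Heisenberg group of ${\rm H}^n_\C$. The number of arithmetic commensurability classes in which $N$ occurs is $0$, $1$ or $\infty$.
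\end{restatable}

In the remaining geometries all lattices are arithmetic \cite{Co,GS}, and the answer is simpler.

\begin{restatable}{thm}{thmquat}\label{T4}
Let $\K=\quat$ or $\oct$. Every compact almost-flat manifold modelled on the Heisenberg group of ${\rm H}^n_\K$ occurs in exactly one commensurability class of finite-volume quotients of ${\rm H}^n_\K$.
\end{restatable}

This contradicts Theorem~1.2(b) of \cite{M1}, repeated in \cite{PS}, according to which infinitely many such manifolds fail to occur when $\K=\quat$. We therefore give two proofs of existence in the quaternionic case, neither of which uses \cite{M1}.

Finally, we consider complex hyperbolic lattices which need not be arithmetic. A cusp determines an abelian variety up to isogeny, namely its boundary divisor in the toroidal compactification of a finite cover. For Deligne--Mostow lattices these were computed by Yu and Zheng \cite{YZ}. The Galois conjugates $\g_\sigma$ of $\mathfrak{su}(n,1)$ attached to a lattice are recalled in Section~\ref{NAback}.

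\begin{restatable}{thm}{thmNA}\label{T5}
Let $\Gamma<{\rm Isom}({\rm H}^n_\C)$ be any torsion-free lattice, and let $N$ and $A$ be the cross-section and abelian variety of one of its cusps. Then $A$ has complex multiplication. Moreover, $A$ is isogenous to a power of an elliptic curve if and only if $\g_\sigma\simeq\mathfrak{su}(n,1)$ for all $\sigma$. In that case $N$ also occurs in an arithmetic commensurability class.
\end{restatable}

We do not know whether, for $n\geqslant3$, every cusp cross-section of a non-arithmetic manifold also occurs in an arithmetic one. By Theorem~\ref{T5}, a counterexample would require a lattice with a Galois conjugate different from $\mathfrak{su}(n,1)$.

Section~\ref{background} reviews almost-flat manifolds, arithmetic lattices and their cusps, and the Hodge theory of non-arithmetic lattices. Section~\ref{results} contains the proofs and some examples.

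\section{Geometric background}\label{background}

\subsection{Almost-flat manifolds}\label{af}

Let $G={\rm Isom}({\rm H}^n_\K)$. We identify $G$ with $\Aut(\g)$, where $\g$ is its Lie algebra. Fix a boundary point $q_\infty$, and let $G_\infty$ be the subgroup preserving each horosphere based there. Then $G_\infty=\Heis\rtimes C$, where $\Heis$ is the Heisenberg group over $\K$ and $C$ is a maximal compact subgroup of $\Aut(\Heis)$. The Lie algebra $\n$ of $\Heis$ is 2-step nilpotent, with center $[\n,\n]$ of dimension 1, 3 or 7.

\begin{dfn}
A manifold \emph{modelled on $\Heis$} is a compact quotient $N=\Heis/\pi$, where $\pi<G_\infty$ is discrete and torsion-free.
\end{dfn}

We use the generalized Bieberbach theorems of Auslander and Lee--Raymond (see \cite{Dek}). The group $\Lambda=\pi\cap\Heis$ is a lattice in $\Heis$, it is the maximal normal nilpotent subgroup of $\pi$, and the \emph{holonomy group} $F=\pi/\Lambda$ is finite. Two such manifolds with isomorphic fundamental groups are diffeomorphic.

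Let $\n(N)$ be the $\Q$-span of $\log\Lambda$. It is a $\Q$-form of $\n$ which depends only on the abstract group $\pi$. Let $Z$ be its center, and put $V=\n(N)/Z$ and $\Heis(N)=\exp\n(N)$. The group $\pi\cdot\Heis(N)$ is an extension of $F$ by $\Heis(N)$. It splits, because $H^2(F,V)=H^2(F,Z)=0$. Choosing a splitting, and then an $F$-invariant complement to $Z$, we obtain
\begin{equation}\label{split}
\pi<\Heis(N)\rtimes F,\qquad \n(N)=V\oplus Z,
\end{equation}
where $F$ acts faithfully on $\n(N)$ by automorphisms preserving this grading. Note that $b_1(N)=\dim V^F$.

When $\K=\C$ we fix a basis of $Z$. The bracket is then a symplectic form $\omega$ on $V$, and $\omega(gx,gy)=\eps(g)\omega(x,y)$ for a character $\eps:F\to\{\pm1\}$.

\subsection{Arithmetic lattices and their cusps}

Commensurability classes of non-cocompact arithmetic lattices in $G$, up to conjugacy, correspond bijectively to isomorphism classes of isotropic $\Q$-forms $\g_\Q$ of $\g$. The class of $\g_\Q$ is that of the stabilizer in $G$ of any $\Z$-lattice in $\g_\Q$.

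Suppose that $\Gamma$ is commensurable with such a stabilizer and has a cusp at $q_\infty$ with cross-section $N$. The logarithm of a unipotent element of $\Aut(\g_\Q)$ lies in $\g_\Q$. Hence $\n$ is defined over $\Q$, and
\begin{equation}\label{nrational}
\n(N)=\n\cap\g_\Q.
\end{equation}
The converse below is essentially due to McReynolds \cite{M1,M2}. We include a short proof covering all the groups we need.

\begin{lem}\label{realize}
Let $\g_\Q$ be a $\Q$-form of $\g$ in which $\n$ is defined over $\Q$. Suppose that $F$ acts on $\g_\Q$ by automorphisms preserving $\n$, and that $\n\cap\g_\Q$ is $F$-equivariantly isomorphic to $\n(N)$. Then $N$ occurs in the class of $\g_\Q$.
\end{lem}

\Pf By (\ref{split}), $\pi$ embeds in $G_\infty\cap\Aut(\g_\Q)$ as a discrete cocompact subgroup of $G_\infty$. The finitely generated unipotent group $\Lambda$ preserves a $\Z$-lattice in $\g_\Q$, and therefore so does $\pi$. Let $\Gamma<{\rm GL}_r(\Z)$ be the stabilizer of this lattice in $G$, let $\Gamma(m)$ be its congruence subgroups, and let $P={\rm Stab}_\Gamma(q_\infty)$. Then $\pi$ has finite index in $P$.

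The eigenvalues of elements of $P$ are roots of unity, so $P\cap\Gamma(m)$ is unipotent for $m\geqslant3$ and lies in $\Heis$. Unipotent groups have the congruence subgroup property \cite{Ch}. Thus every finite-index subgroup of $P$ contains some $P\cap\Gamma(m)$. It follows that $\Gamma_m=\pi\,\Gamma(m)$ has cusp group exactly $\pi$ when $m$ is sufficiently divisible. It also follows that the closure $\overline\pi$ of $\pi$ in ${\rm GL}_r(\widehat\Z)$ is its profinite completion. Finitely generated virtually nilpotent groups are good in the sense of Serre \cite[I.2.6]{Ser}, and $\pi$ has finite cohomological dimension. Hence $\overline\pi$ has finite cohomological dimension and is torsion-free.

Let $e$ be a common multiple of the orders of the torsion elements of ${\rm GL}_r(\Z)$. The set
$$\Sigma=\{\gamma\in{\rm GL}_r(\widehat\Z)\ |\ \gamma^e=1,\ \gamma\not\equiv1 \bmod 3\}$$
is compact, misses $\overline\pi$, and contains every nontrivial torsion element of $\Gamma$ by Minkowski's lemma. The closures of the groups $\Gamma_{j!}$ decrease to $\overline\pi$, so they eventually miss $\Sigma$. For large $j$ the lattice $\Gamma_{j!}$ is therefore torsion-free with cusp group $\pi$. \EPf

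\subsection{Complex hyperbolic geometry and Picard modular groups}\label{picard}

For $\K=\C$, the isotropic $\Q$-forms of $\g$ are the algebras $\mathfrak{su}(h)$, where $h$ is a Hermitian form of signature $(n,1)$ over some $E_d$. Two of them are isomorphic exactly when the fields agree and the forms are similar (see \cite{ES}). A Hermitian form over $E_d$ is determined by its signature and its determinant modulo norms \cite[Chapter 10]{Sc}. So there is one class for each $d$ when $n$ is even, while for $n$ odd there is the further invariant $\delta=-\det h\in\Q_{>0}/\Nm(E_d^\times)$. We denote the class by $\mathcal C(d,\delta)$, ignoring $\delta$ when $n$ is even.

Cusp points are isotropic $E_d$-lines. Given one, we can write $h$ in Siegel form
\begin{equation}\label{siegel}
h=2\,{\rm Re}(z_0\overline{z_n})+h_0(z,z),\qquad z\in E_d^{n-1},
\end{equation}
with the cusp point at $q_\infty=[1:0:\dots:0]$. Here $h_0$ is positive definite and $\det h_0=\delta$. The Heisenberg translations are the matrices
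$$\begin{bmatrix}1&-h_0(\cdot,z)&-(h_0(z,z)-it)/2\\0&I&z\\0&0&1\end{bmatrix},$$
which are rational when $z\in E_d^{n-1}$ and $t\in\Q\sqrt d$. Hence $\n\cap\g_\Q=E_d^{n-1}\oplus\Q\sqrt d$, with bracket $4\,{\rm Im}\,h_0$.

The group $C$ consists of the unitary and antiunitary maps $g$ of $h_0$, acting by $(z_0,gz,z_n)$ and $(\overline{z_0},gz,\overline{z_n})$ respectively. They act on $\n$ by $(z,t)\mapsto(gz,t)$ and $(z,t)\mapsto(gz,-t)$. If $g$ preserves $E_d^{n-1}$, then it preserves $\mathfrak{su}(h)$.

\subsection{Non-arithmetic lattices and their Galois conjugates}\label{NAback}

Let $\Gamma<{\rm PU}(n,1)$ be a torsion-free lattice with adjoint trace field $k$. By a theorem of Vinberg, $\Gamma$ preserves a $k$-form $\g_k$ of $\g$. We use the following result, which rests on work of Simpson and Esnault--Groechenig (Theorem~1.3.1 of \cite{BU} and its proof).

\begin{thm}[\cite{BU}]\label{BUthm}
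The field $k$ is a totally real number field. For each $\sigma:k\to\R$, the local system $\g_\sigma=\g_k\otimes_\sigma\R$ on ${\rm H}^n_\C/\Gamma$ underlies a polarizable real variation of Hodge structure of weight $0$. The direct sum of these variations is defined over $\Z$.
\end{thm}

The Lie bracket is a morphism of these variations. Indeed, $\Gamma$ is Zariski dense, so the bracket spans the space of flat maps $\wedge^2\g_\sigma\to\g_\sigma$. By the theorem of the fixed part \cite{Sch}, this real line is a Hodge structure of weight $0$, and hence has type $(0,0)$. For a lattice in ${\rm Isom}({\rm H}^n_\C)$, we define the $\g_\sigma$ using its holomorphic subgroup.

\section{Almost-flat manifolds and cusp cross-sections}\label{results}

Except in Section~\ref{quatsec}, we take $\K=\C$. We begin by translating the problem into linear algebra.

\begin{dfn}
Let $d$ be a positive rational number. A \emph{$d$-structure} is an element $J\in\End_\Q(V)$ such that $J^2=-d$, $gJ=\eps(g)Jg$ for all $g\in F$, and $b_J(x,y)=\omega(Jx,y)$ is symmetric and positive definite.
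\end{dfn}

The existence of a $d$-structure depends only on $d$ modulo squares. The form $b_J$ is $F$-invariant, $J$ is skew-adjoint for it, and $\omega(Jx,Jy)=d\,\omega(x,y)$. For squarefree $d$, letting $\sqrt{-d}$ act by $J$ makes $V$ an $E_d$-vector space with the positive definite Hermitian form
$$h_J=b_J+\sqrt{-d}\,\omega .$$
An element $g\in F$ is unitary or antiunitary for $h_J$ according to the sign of $\eps(g)$. The next statement is the Hermitian analogue of the criterion of McCoy and Sell \cite{MS}; compare also Section~5 of \cite{M1}.

\begin{prop}\label{criterion}
The manifold $N$ occurs in $\mathcal C(d,\delta)$ if and only if there is a $d$-structure $J$ which, when $n$ is odd, satisfies $\det h_J=\delta$ modulo norms.
\end{prop}

\Pf Given $J$, take $h_0=h_J$ in (\ref{siegel}). By Section~\ref{picard}, $F$ acts on $\g_\Q=\mathfrak{su}(h)$ and $\n\cap\g_\Q$ is equivariantly isomorphic to $\n(N)$. Now apply Lemma~\ref{realize}.

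Conversely, suppose that $N$ occurs, and write $h$ in the form (\ref{siegel}) at the relevant cusp. By (\ref{nrational}) we have $V=E_d^{n-1}$ and $\omega=c\,{\rm Im}(h_0)/\sqrt d$ for some $c\in\Q^\times$. Since $\pi<G_\infty$, the group $F$ acts by unitary and antiunitary maps. Thus multiplication by ${\rm sign}(c)\sqrt{-d}$ is a $d$-structure $J$, and $\det h_J=|c|^{n-1}\det h_0$. For $n$ odd, $|c|^{n-1}$ is a square and hence a norm. \EPf

When $\eps$ is trivial we may intersect the lattice with ${\rm PU}(n,1)$, so $N$ is then a cusp cross-section of a complex manifold. We will repeatedly compare two structures as follows.

\begin{lem}\label{compare}
Let $J_1$ be a $d_1$-structure. Write $b_1=b_{J_1}$ and $x'=J_1xJ_1^{-1}$ for $x\in\End(V)$.
\begin{enumerate}
\item[(a)] The $d_2$-structures are the maps $J_1T$, where $T\in\End_F(V)$ is self-adjoint and positive for $b_1$, and $T'T=d_2/d_1$.
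\item[(b)] If $T$ is as in (a) and $d_2/d_1$ is not a square, then $T-T'$ is invertible.
\end{enumerate}
\end{lem}

\Pf Part (a) follows from $\omega(J_1Tx,y)=b_1(Tx,y)$ and $(J_1T)^2=-d_1T'T$. For (b), if $T-(d_2/d_1)T^{-1}$ were singular, then $\sqrt{d_2/d_1}$ would be an eigenvalue of $T$. As $T$ is rational, $-\sqrt{d_2/d_1}$ would be one too, contradicting positivity. \EPf

\subsection{The imaginary quadratic field}\label{fields}

We now replace $d$-structures by Lagrangian subspaces. The link between skew square roots of a scalar and hyperbolicity over a quadratic extension goes back to Bayer-Fluckiger, Shapiro and Tignol \cite{BST}. Here we must also keep track of positivity and of $\eps$.

\begin{lem}\label{flag}
Let $(M,\Omega)$ be a symplectic space over a field $k$ of characteristic $0$, and let $R\subset\End(M)$ be a semisimple subalgebra stable under adjoints. Let $\mathcal L$ be the projective variety of $R$-stable Lagrangians.
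\begin{enumerate}
\item[(a)] Every $U\in\mathcal L(k)$ has a complement $U'\in\mathcal L(k)$. For any such $U'$, the points of $\mathcal L$ transverse to $U'$ form an open subvariety isomorphic to an affine space over $k$.
\item[(b)] Each geometric connected component of $\mathcal L$ is homogeneous under the identity component of $\Aut_R(M,\Omega)$.
\end{enumerate}
\end{lem}

\Pf Choose an $R$-stable complement $U_1$ of $U$. Define $s:U_1\to U$ by $\Omega(sx,y)=-\frac12\Omega(x,y)$ for $x,y\in U_1$. Then $s$ is $R$-linear and its graph is a Lagrangian complement of $U$.

The stable Lagrangians transverse to a complement $U'$ are the graphs of the $R$-linear maps $u:U\to U'$ for which $\Omega(x,uy)$ is symmetric. These maps form a vector space, which proves (a). This vector space acts transitively on the graphs through the automorphisms of $(M,\Omega)$ that fix $U'$ pointwise and send $x\in U$ to $x+ux$. So over $\overline k$ every orbit of the identity component is open, which proves (b). \EPf

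We also need Harder's Hasse principle (\cite{H}; see also Corollary~7.5 of \cite{Bo}).

\begin{thm}[\cite{H}]\label{harder}
Let $Y$ be a projective variety over a number field $k$, homogeneous under a connected linear algebraic $k$-group. If $Y$ has a point over every completion of $k$, then it has a $k$-point.
\end{thm}

Let $\mathfrak S$ be the set of real $1$-structures, that is, the $J\in\End(V_\R)$ satisfying the conditions above with $d=1$. Any $F$-invariant inner product on $V_\R$ can be written as $\omega(Ax,y)$, and then $A(-A^2)^{-1/2}\in\mathfrak S$. This defines a continuous surjection from a nonempty convex set onto $\mathfrak S$, so $\mathfrak S$ is nonempty and connected.

Sending $J$ to $W=\ker(J-i)$ identifies $\mathfrak S$ with the set of Lagrangians $W\subset V_\C$ such that
\begin{equation}\label{twisted}
gW=W\ \text{ if }\eps(g)=1,\qquad g\overline W=W\ \text{ if }\eps(g)=-1,
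\end{equation}
and $i\,\omega(w,\overline w)>0$ for all nonzero $w\in W$. The map $\sqrt d\,J$ is rational exactly when $W$ is defined over $E_d$.

Regard $M=V\otimes E_d$ as a $\Q$-vector space with the form $\Omega={\rm Tr}_{E_d/\Q}\,\omega$. Let $g\in F$ act on $M$ by $g\otimes1$ if $\eps(g)=1$, and by $g$ tensored with complex conjugation otherwise. The algebra $R$ generated by these maps and $E_d$ is stable under adjoints. It is semisimple, being a quotient of a skew group algebra of $F$ over $E_d$.

Let $\mathcal L_d$ be the resulting $\Q$-variety. Its real points are the Lagrangians of $V_\C$ satisfying (\ref{twisted}), and its rational points are those defined over $E_d$. Thus $\mathfrak S$ is a connected open subset of $\mathcal L_d(\R)$. We define $Y_d$ to be the geometric component of $\mathcal L_d$ containing $\mathfrak S$.

When $\eps$ is trivial, we can instead use the $\Q$-variety $\mathcal L$ of $F$-invariant Lagrangians in $V$, which does not depend on $d$. Then $\mathfrak S$ is open in $\mathcal L(\C)$. We let $Y$ be the geometric component containing it, and $k_N\subset\C$ its field of definition. These are the familiar compact dual and reflex field from the theory of Shimura varieties.

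\thmfields*

\Pf (a) By Proposition~\ref{criterion}, $d\in D(N)$ if and only if $\mathfrak S$ contains a rational point of $\mathcal L_d$. We claim that this holds as soon as $Y_d$ contains any rational point.

Indeed, $Y_d$ is then defined over $\Q$, and by Lemma~\ref{flag} it contains an affine space over $\Q$ as an open subvariety. Since $Y_d$ is smooth and irreducible, the nonempty open subset $\mathfrak S$ of its real points is Zariski dense. So $\mathfrak S$ meets the real points of this affine space in a nonempty open set, which contains a rational point. This proves the claim. Since $Y_d$ always has real points, (a) follows from Theorem~\ref{harder}.

(b) As $E_d$ is dense in $\C$, the same argument shows that $d\in D(N)$ if and only if $Y$ contains a Lagrangian defined over $E_d$. This forces $k_N\subset E_d$, and Theorem~\ref{harder} gives the criterion. If $k_N\neq\Q$, at most one $E_d$ contains $k_N$. If $k_N=\Q$, then $Y$ is smooth and geometrically irreducible, so $Y(\Q_p)\neq\emptyset$ for all $p$ outside a finite set $S$, by the Lang--Weil estimates and Hensel's lemma. The criterion then says that $Y(\Q_p(\sqrt{-d}))\neq\emptyset$ for all $p\in S$.

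(c) Let $U\subset V$ be an invariant Lagrangian and let $W\in\mathfrak S$. Both $U_\C$ and $\overline W$ satisfy (\ref{twisted}). The form $i\,\omega(w,\overline w)$ vanishes on $U_\C$ and is negative definite on $\overline W$. So $U_\C$ and $W$ are both transverse to $\overline W$, and by Lemma~\ref{flag}(a) they lie in the same component. Hence $U\otimes E_d$ is a rational point of $Y_d$ for every $d$.

Conversely, suppose that $\eps$ is trivial and that $D(N)$ contains every $d$. Then $k_N=\Q$. Choosing $E_d$ in which $p$ splits shows that $Y(\Q_p)\neq\emptyset$ for each $p$.

For the real place, apply Lemma~\ref{compare}(b) to two different values of $d$. The operator $T-T'$ is invertible, self-adjoint, $F$-equivariant, and anticommutes with $J_1$. Let $V_\pm\subset V_\R$ be its positive and negative subspaces. They are $b_1$-orthogonal and are exchanged by $J_1$, so $V_+$ is an invariant real Lagrangian. As in the first half of (c), it lies in $Y$. Theorem~\ref{harder} now gives $Y(\Q)\neq\emptyset$. \EPf

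\subsection{The determinant and the number of classes}

Theorem~\ref{T2} rests on the following formula. The special role of odd degrees parallels the theory of discriminants of characters of even degree (see \cite{NP}).

\begin{lem}\label{detformula}
If $J_1$ and $J_2=J_1T$ are $d$-structures, then
$$\det h_{J_1}/\det h_{J_2}\equiv\det\nolimits_\Q(1+T)\quad\text{modulo }\Nm(E_d^\times).$$
\end{lem}

\Pf Put $u=1+T$, which is invertible as $T$ is positive. We have $J_1u=J_1+J_2=uJ_2$, so $u$ is an $E_d$-linear isomorphism from $(V,J_2)$ to $(V,J_1)$.

The operator $S=T^{-1}u^2=T+T^{-1}+2$ commutes with $J_1$ and $J_2$, since $T'=T^{-1}$. It satisfies $b_{J_1}(ux,uy)=b_{J_2}(Sx,y)$. A Hermitian form is determined by its real part, so $h_{J_1}(ux,uy)=h_{J_2}(Sx,y)$. The ratio of the determinants is therefore $\det_{E_d}S$ modulo norms.

This is a positive rational number whose square is $\det_\Q S=\det_\Q(1+T)^2/\det_\Q T$. Finally $\det_\Q T=1$, because $T$ is positive and conjugate to $T^{-1}$. \EPf

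\thmdet*

\Pf Let $H<\Q_{>0}/\Nm(E_d^\times)$ be generated by the norms $\Nm_{\Q(\phi)/\Q}(x)$, where $\phi\in\Phi$ and $x\in\Q(\phi)$ is totally positive. We first show that the values $\det h_J$ form exactly one coset of $H$. Note that rational squares are norms from $E_d$.

\emph{The values lie in one coset.} Let $J_1,J_2,T$ be as in Lemma~\ref{detformula}, and decompose $V_\C=\bigoplus_\phi\phi\otimes P_\phi$ over the irreducible characters of $F$. Put $t_\phi=\det(1+T\,|\,P_\phi)$, a positive real number. Since $T$ is rational, $\tau(t_\phi)=t_{\tau\phi}$ for all $\tau\in\Aut(\C)$. So $t_\phi$ is a totally positive element of the maximal real subfield of $\Q(\phi)$, and
$$\det\nolimits_\Q(1+T)=\prod_\phi\Nm_{\Q(\phi)/\Q}(t_\phi)^{\phi(1)},$$
where $\phi$ runs over representatives of the Galois orbits. The factor at $\phi$ is a square if $\phi(1)$ is even. It is also a square if $\phi$ is not real, since $t_\phi$ then lies in a subfield of index 2. The other factors lie in $H$.

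\emph{The whole coset is attained.} Fix a $d$-structure $J$, a character $\phi\in\Phi$, and a totally positive $x\in K=\Q(\phi)$. The Schur index of $\phi$ divides $\phi(1)$, and is at most 2 by the Brauer--Speiser theorem, so it is 1. Thus $V$ has an irreducible submodule $U$ with $\End_F(U)=K$, such that $U_\C$ is the sum of the Galois conjugates of $\phi$, each taken once.

We claim that $\omega$ vanishes on $U$. It can pair a constituent $\alpha$ of $U_\C$ only with $\alpha\eps$. If $\eps$ is trivial, the claim follows because an invariant alternating form on an irreducible module of odd dimension is zero. If $\eps$ is nontrivial, then $\det(\alpha\eps)=\eps\det\alpha\neq\det\alpha$. But $\det\alpha$ takes values in $\{\pm1\}$, so all Galois conjugates of $\alpha$ have the same determinant. Hence $\alpha\eps$ is not a constituent of $U_\C$, and the claim follows again.

Consequently $V=U\oplus JU\oplus V'$ is an $F$-invariant $b_J$-orthogonal decomposition, where $V'=(U+JU)^\perp$ is $J$-stable and of even dimension. Let $T$ act by $x$ on $U$, by $Jx^{-1}J^{-1}$ on $JU$, and by $1$ on $V'$. Then $T$ is equivariant, self-adjoint and positive, and $JTJ^{-1}=T^{-1}$. By Lemma~\ref{compare}, $JT$ is a $d$-structure. Moreover
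$$\det\nolimits_\Q(1+T)=2^{\dim V'}\,\Nm_{K/\Q}\big((1+x)(1+x^{-1})\big)^{\phi(1)}\equiv\Nm_{K/\Q}(x)$$
modulo squares. By Lemma~\ref{detformula} we can thus multiply any value $\det h_J$ by any generator of $H$.

\emph{Computation of $H$.} By the Hasse norm theorem and Hilbert reciprocity, the map sending $\delta$ to $\{p\ |\ (\delta,-d)_p=-1\}$ embeds $\Q_{>0}/\Nm(E_d^\times)$ in the group of finite sets of primes of even cardinality, under symmetric difference. For $\phi\in\Phi$ and $K=\Q(\phi)$, let $S_\phi$ be the set of $p$ such that $-d$ is not a square in $\Q_p(\phi)$. The formula
$$(\Nm_{K/\Q}\,x,-d)_p=\prod_{w|p}(x,-d)_w$$
shows that norms from $K$ give subsets of $S_\phi$.

Conversely, let $w,w'$ be places of $K$ above two distinct primes of $S_\phi$. There is $x\in K^\times$ with $(x,-d)_v=-1$ exactly at $v=w,w'$ \cite[71:19]{OM}. It is totally positive, as the symbols at the real places are trivial. So the totally positive norms from $K$ give exactly the even subsets of $S_\phi$.

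Every prime $p\equiv-1\bmod 4d|F|$ is inert in $E_d$ and splits completely in each of the real fields $\Q(\phi)$. So the sets $S_\phi$ have infinitely many primes in common. It follows that $H$ is the group of even subsets of $\bigcup_\phi S_\phi$. With Proposition~\ref{criterion}, this gives the stated criterion and the count. If $b_1(N)>0$, then $\Phi$ contains the trivial character. The conditions then involve only primes split in $E_d$, where they hold automatically. \EPf

\thmcount*

\Pf By Section~\ref{picard} and Theorem~\ref{T2}, each $d\in D(N)$ contributes one class or infinitely many. So it suffices to show that $D(N)$ is infinite if it contains two elements $d_1\neq d_2$.

Let $J_1$ and $T$ be as in Lemma~\ref{compare}. The algebra $B=\Q[T]$ is a product of totally real fields, and $x\mapsto x'$ is an involution of $B$. As $T-T'$ is invertible, the involution acts freely on the set of homomorphisms $B\to\R$. Let $K$ be a totally real Galois number field containing the images of these homomorphisms. Then $B\otimes K$ is a product of copies of $K$ which are permuted freely, so it has an idempotent $e$ with $e+e'=1$.

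For totally positive $m\in K$, consider the reflex norm
$$x=\Nm_{B\otimes K/B}(me+e')\in B.$$
Its eigenvalues are products of conjugates of $m$, so they are positive, and $x'x=\Nm_{K/\Q}(m)$. By Lemma~\ref{compare}(a), $J_1x$ is a $d_1\Nm_{K/\Q}(m)$-structure. For any prime $p\nmid d_1$ which splits completely in $K$, we can choose $m$ whose norm has valuation 1 at $p$. So $D(N)$ contains multiples of infinitely many primes, and is infinite. \EPf

\subsection{An explicit criterion and examples}

In this subsection $\eps$ is trivial, except in the first example. The character $\chi$ of $F$ on $W\in\mathfrak S$ does not depend on $W$, since $\mathfrak S$ is connected.

Assume that each irreducible constituent $\phi$ of $V_\C$ is realizable over $L=\Q(\phi)$, as is the case when $F$ is abelian. The corresponding isotypic summand of $V$ is then $U\otimes_LP$, where $U$ affords $\phi$ and has an invariant positive definite Hermitian form $h_U$. On this summand $\omega={\rm Tr}_{L/\Q}(h_U\otimes s)$, for a skew-Hermitian form $s$ on $P$, which is alternating if $\phi$ is real. If $\phi$ is not real and $\dim_LP$ is even, then $\det s$ lies in the maximal real subfield $K$ of $L$. In that case we define the quaternion algebra $\mathcal B_\phi=(L/K,\det s)$ over $K$.

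\begin{prop}\label{explicit}
Under these assumptions, $d\in D(N)$ if and only if $\chi$ takes values in $E_d$ and every $\mathcal B_\phi\otimes_\Q E_d$ is split.
\end{prop}

\Pf The invariant Lagrangians of $V_\C$ with character $\chi$ form a product of Grassmannians, one for each pair of non-real characters, and of Lagrangian Grassmannians, one for each real character. This product is connected, so it equals $Y$. By the proof of Theorem~\ref{T1}(b), we must decide whether $V\otimes E_d$ has an invariant Lagrangian with character $\chi$. Clearly $\chi$ must take values in $E_d$. Assume that it does, and consider the summands $U\otimes_LP$ one at a time.

If $\phi$ is real, then $P$ is symplectic and has a Lagrangian. If $E_d\subset L$, then $P\otimes E_d$ is the sum of two dual isotropic $L$-spaces. Any subspace of the first, together with its annihilator in the second, is a Lagrangian, so the required multiplicities can be achieved. In this case $\mathcal B_\phi$, when defined, is split by $KE_d=L$.

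In the remaining case, $\phi$ and $\overline\phi$ are conjugate over $E_d$. They therefore have equal multiplicities in $\chi$, so $\dim_LP$ is even. We need $s$ to become hyperbolic over $LE_d/KE_d$. As $KE_d$ has no real places, such forms are classified by rank and determinant \cite[Chapter 10]{Sc}. A hyperbolic skew-Hermitian form has determinant 1. So the condition is that $\det s$ be a norm from $LE_d$ to $KE_d$, that is, that $KE_d$ split $\mathcal B_\phi$. \EPf

Any symplectic action of a cyclic group $F=\langle g\rangle$ of order $r$ on $(V,\omega)$, assumed faithful, comes from a manifold. To see this, choose a $g$-invariant lattice $V_\Z$ with $\omega(V_\Z,V_\Z)\subset r^2\Z$, and write the group law as $(x,s)(y,t)=(x+y,s+t+\omega(x,y))$. Then $\pi=\{(x,t)g^t\ |\ x\in V_\Z,\ t\in\Z\}$ is a group on which $t\bmod r^2$ is a homomorphism. A torsion element has order dividing $r$, so it has $r\,|\,t$. It therefore lies in $\Heis$ and is trivial.

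\medskip
\noindent{\bf Examples:}
\begin{enumerate}
\item Let $n=2$. For the Nil-tori, the two half-twist families and the double half-twists of \cite{PS}, $F$ preserves a rational line in $V=\Q^2$. By Theorem~\ref{T1}(c), every $d$ occurs. For the $1/4$-, $1/3$- and $1/6$-twists, $\chi$ is a character of order 4, 3 or 6, so $D(N)$ is $\{1\}$, $\{3\}$ or $\{3\}$.

\item Let $n=3$, $L=\Q(\sqrt{-3})$ and $V=L^2$, with $F=\Z/3$ acting by scalars. Take $s=\sqrt{-3}\,{\rm diag}(1,-a)$ with $a\in\Q_{>0}$. Then $\chi$ is rational-valued and $\mathcal B_\phi=(-3,a)_\Q$. For $a=1$, every $d$ lies in $D(N)$. For $a=5$, we have $d\in D(N)$ if and only if neither 3 nor 5 splits in $E_d$. The holonomy representation is the same in both cases. By Theorem~\ref{T2}, each $d\in D(N)$ gives exactly one class.

\item Add to the previous example a summand $\Q(i)$ on which $\Z/4$ acts by scalars, so that $n=4$ and $F=\Z/12$. The values of $\chi$ now generate $\Q(i)$. For $a=1$ the manifold occurs in exactly one class. For $a=5$ it occurs in none, because 5 splits in $\Q(i)$. This happens even though $\chi$ is realizable over $\Q(i)$.

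\item For any $n$, let $V=\Q(i)^{n-1}$ and $\omega={\rm Im}\,h_0$ with $h_0$ positive definite, and let $F=\langle i\rangle$. Then $N$ occurs in $\mathcal C(1,\det h_0)$ and in no other arithmetic class.
\end{enumerate}

\subsection{Quaternionic and octonionic hyperbolic manifolds}\label{quatsec}

Let $\mathfrak m=\mathfrak m_{-2}\oplus\mathfrak m_{-1}$ be a graded Lie algebra over a field of characteristic $0$, generated by $\mathfrak m_{-1}$. Its \emph{Tanaka prolongation} is the graded Lie algebra $\widehat{\mathfrak m}=\bigoplus_{j\geqslant-2}\mathfrak m_j$ defined inductively as follows. For $j\geqslant0$, $\mathfrak m_j$ is the space of linear maps $u:\mathfrak m\to\bigoplus_{l<j}\mathfrak m_l$ of degree $j$ with $u[x,y]=[ux,y]+[x,uy]$. These conditions are linear, so the construction commutes with extension of scalars. It is also functorial for graded isomorphisms.

Yamaguchi \cite[Theorem 5.3]{Y} proved that a graded simple Lie algebra is the prolongation of its negative part, with three kinds of exception. These are the gradings of depth one, the contact gradings, and the gradings of types $(A_l,\{\alpha_1,\alpha_j\})$ and $(C_l,\{\alpha_1,\alpha_l\})$. For $\K=\quat$ and $\oct$, the restricted root grading of $\g$ has type $(C_{n+1},\{\alpha_2\})$ and $(F_4,\{\alpha_4\})$ respectively. It has depth two, and its degree $-2$ part has dimension 3 or 7. So no exception applies, and
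\begin{equation}\label{prolong}
\g=\widehat\n .
\end{equation}

\thmquat*

\Pf Grade $\n(N)=V\oplus Z$ as in (\ref{split}), and let $\g_\Q$ be its prolongation over $\Q$. By (\ref{prolong}), $\g_\Q$ is a $\Q$-form of $\g$ with negative part $\n(N)$. By functoriality, the action of $F$ on $\n(N)$ extends to $\g_\Q$. Lemma~\ref{realize} shows that $N$ occurs in the class of $\g_\Q$.

Now suppose that $N$ occurs in some commensurability class. This class is arithmetic by \cite{Co,GS}, so it is given by a $\Q$-form $\g'_\Q$. By (\ref{nrational}), $\n(N)$ is the nilradical of a rational parabolic subalgebra of $\g'_\Q$. A rational Levi decomposition gives a grading of $\g'_\Q$ whose negative part is isomorphic to the graded algebra $\n(N)/Z\oplus Z$. The natural map from $\g'_\Q$ to the prolongation of this negative part is an isomorphism over $\R$ by (\ref{prolong}), and hence over $\Q$. Thus $\g'_\Q\simeq\g_\Q$. \EPf

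We now give a second proof of existence for $\K=\quat$, which also identifies the class. For nonzero $\lambda\in Z^*$, the form $\omega_\lambda=\lambda\circ[\cdot,\cdot]$ on $V$ is nondegenerate. The rational operators $\omega_\lambda^{-1}\omega_\mu$ span over $\R$ the algebra of quaternionic scalars on $V_\R=\quat^{n-1}$. Their $\Q$-span is therefore a definite quaternion algebra $\mathcal D$, normalized by $F$. We view $V$ as a right $\mathcal D$-vector space.

In the span of the forms $\omega_\lambda(xu,y)$, with $u\in\mathcal D$, the symmetric forms make up a single rational line, as one sees over $\R$. This line is spanned by the real part of a positive definite $\mathcal D$-Hermitian form $h_0$. The bracket on $V$ is ${\rm Im}\,h_0$, after a rational identification of $Z$ with the pure quaternions of $\mathcal D$. The finite group $F$ preserves the line, and hence preserves ${\rm Re}\,h_0$.

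By the Skolem--Noether theorem, each $g\in F$ has the form $x\mapsto A(x)q^{-1}$, with $q\in\mathcal D^\times$ and $A$ linear over $\mathcal D$. Then $A$ multiplies $h_0$ by $q\overline q$. So ${\rm diag}(q,A,q)$ is a similitude of the Siegel form $h$ built from $h_0$ as in (\ref{siegel}), and it is well defined up to $\Q^\times$. Conjugation by these similitudes is an action of $F$ on $\mathfrak{sp}(h)$ extending its action on $\n(N)$. By Lemma~\ref{realize}, $N$ occurs in the class defined by $\mathcal D$.

\subsection{Cusp cross-sections of non-arithmetic manifolds}

We return to $\K=\C$. At a cusp of any lattice, $V_\R=\n/[\n,\n]=\C^{n-1}$ has a complex structure $J$. With a suitable sign for $\omega$, we have $J\in\mathfrak S$. The abelian variety $A$ of the cusp is the quotient of $(V_\R,J)$ by the image of $\Lambda$.

Recall that $A$ has complex multiplication if and only if $J\in B\otimes\R$ for some commutative semisimple $\Q$-subalgebra $B\subset\End(V)$. It is isogenous to a power of an elliptic curve with complex multiplication if and only if $J$ is a real multiple of a rational endomorphism.

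\thmNA*

\Pf To prove the statements about $A$, we may replace $\Gamma$ by $\Gamma\cap{\rm PU}(n,1)$. We use the notation of Section~\ref{NAback}.

\emph{Step 1: the conjugates of $J$.} Logarithms of elements of $\Lambda$ lie in $\g_k$, so $\n\cap\g_k=\n(N)\otimes k$. Let $c$ be the logarithm of a generator of the center of $\Lambda$. Let $M_\bullet$ be the weight filtration of ${\rm ad}\,c$ on $\g_k$, with graded pieces $\Gr_j$. This is the filtration given by the restricted root grading. Thus $M_{-2}=Z\otimes k$, $M_{-1}=\n(N)\otimes k$, $M_0$ is the parabolic subalgebra, and $\Gr_{-1}=V\otimes k$.

The algebra $\Gr_0$ acts faithfully on $\Gr_{-1}$, and over $\R$ its image is $\mathfrak u(n-1)\oplus\R$. So the central elements of $\Gr_0$ with trace zero on $\Gr_{-1}$ form a line. It is spanned by an element $J_k\in\End(V)\otimes k$ which is a real multiple of $J$.

For each $\sigma:k\to\R$, the space $\Gr_{-1}\g_\sigma$ is again $V_\R$, and the class of $\log\lambda$ in it is the image $\overline\lambda\in V$ of $\lambda\in\Lambda$. Put $J_\sigma=\sigma(J_k)\in\End(V_\R)$. We will show that $J_\sigma$ commutes with $J$.

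\emph{Step 2: the limit Hodge structure.} Choose Siegel coordinates $(w,z)\in\C\times(V_\R,J)$ in which $\exp c$ acts by $w\mapsto w+1$, and the cusp is approached as ${\rm Im}\,w\to\infty$. An element $\lambda\in\Lambda$ acts by $(w,z)\mapsto(w+\ell_\lambda(z),z+\overline\lambda)$, with $\ell_\lambda$ affine. Let $\mathcal F(w,z)$ be the Hodge filtration on $\g_\sigma\otimes\C$ given by Theorem~\ref{BUthm}.

By Schmid's theorems \cite[Theorems 4.12 and 6.16]{Sch}, the limit
$$\mathcal F(z)=\lim_{{\rm Im}\,w\to\infty}\exp(-w\,{\rm ad}\,c)\,\mathcal F(w,z)$$
exists and is holomorphic in $z$, and $(M_\bullet,\mathcal F(z))$ is a mixed Hodge structure whose graded pieces are polarized independently of $z$. Griffiths transversality and compatibility with the bracket pass to the limit. Equivariance gives
\begin{equation}\label{equiv}
\mathcal F(z+\overline\lambda)=\exp(-\ell_\lambda(z)\,{\rm ad}\,c)\,{\rm Ad}(\lambda)\,\mathcal F(z).
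\end{equation}
The operators on the right act trivially on $\Gr_{-1}$. So $\Gr_{-1}$ is a polarized variation of Hodge structure with trivial monodromy on the compact manifold $A$. By the theorem of the fixed part it is constant. Let $\mathcal F^0\subset V_\C$ be the degree zero step of its Hodge filtration.

\emph{Step 3: we have $\mathcal F^0=\ker(J+i)$.} The map $\Gr_0\to\End(\Gr_{-1})$ is an injective morphism of Hodge structures. Hence the element $e\in\Gr_0$ acting as $-1$ has type $(0,0)$ for every $z$. Choose a fixed lift $\tilde e\in M_0$ of $e$, and for each $z$ a lift $e(z)\in\mathcal F^0(z)\cap M_0$. The class
$$f(z)=[e(z)-\tilde e]\in V_\C/\mathcal F^0$$
does not depend on the choice of $e(z)$, and is holomorphic in $z$.

We have ${\rm Ad}(\lambda)e(z)\equiv e(z)+\log\lambda$ modulo $M_{-2}$. So (\ref{equiv}) gives $f(z+\overline\lambda)=f(z)+\overline\lambda$. The derivative of $f$ is then periodic, hence constant, and it must be the natural map $V_\R\to V_\C/\mathcal F^0$. This map is therefore complex linear with respect to $J$. In other words $Jx-ix\in\mathcal F^0$ for all $x\in V_\R$, so $\mathcal F^0\supset\ker(J+i)$. As the weight is $-1$, we have $\mathcal F^0\cap\overline{\mathcal F^0}=0$, and equality follows.

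\emph{Step 4: conclusion.} The line $\R J_\sigma\subset\Gr_0\g_\sigma$ is cut out by the center and trace conditions, so it is a real Hodge substructure. Having dimension one and weight $0$, it has type $(0,0)$. Thus the real operator $J_\sigma$ preserves $\mathcal F^0$, and by Step 3 it commutes with $J$.

Applying $\Aut(\C)$, we see that all the $J_\sigma$ commute with each other. They are semisimple, because their squares are nonzero scalars. The complex algebra that they generate is commutative, semisimple and stable under $\Aut(\C)$. It is therefore defined over $\Q$, and it contains $J$. So $A$ has complex multiplication.

Suppose that $\g_\sigma\simeq\mathfrak{su}(n,1)$ for all $\sigma$. Then each $J_\sigma$ is a real multiple of a complex structure $J'$ for which $\omega(J'x,y)$ is symmetric and positive definite. The operator $J^{-1}J'$ has positive eigenvalues, and its square is $1$ because $J$ and $J'$ commute. So $J'=J$. The line $\C J$ is thus stable under $\Aut(\C)$, and some positive multiple of $J$ is rational. This multiple is a $d$-structure for some $d$. Hence $A$ is isogenous to a power of an elliptic curve, and $N$ occurs in an arithmetic class by Proposition~\ref{criterion}.

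Conversely, suppose that $A$ is isogenous to a power of an elliptic curve. This curve has complex multiplication, so $J$ is a multiple of a rational endomorphism, and every $J_\sigma$ is a multiple of $J$. Then $\Gr_0\g_\sigma$ commutes with $J$ and preserves $\omega$ up to scale, so it equals $\mathfrak u(n-1)\oplus\R$. It follows that $\g_\sigma$ has real rank one, and that its minimal parabolic subalgebra has nilradical $\n$. Thus $\g_\sigma\simeq\mathfrak{su}(n,1)$. \EPf

The condition on the $\g_\sigma$ does not depend on the cusp. This gives restrictions which hold without any arithmeticity hypothesis. For instance, let $N_1$ be as in Example~4. Any $J\in\mathfrak S$ commutes with multiplication by $i$, and so equals it, by the argument in Step 4. Now let $N_2$ be any manifold of the same dimension with $D(N_2)=\emptyset$, such as the one in Example~3 when $n=4$. By Theorem~\ref{T5}, no finite-volume quotient of ${\rm H}^n_\C$ has both $N_1$ and $N_2$ as cusp cross-sections.

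\end{document}
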